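\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\uq}{\mathbf u_q(\mathfrak{sl}_2)}
\newcommand{\rr}{\mathbf r(q)}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A $p^n$ theorem for nonsemisimple Hopf algebras]
{A $p^n$ theorem for nonsemisimple Hopf algebras and applications to dimension $p^4$}
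\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic $0$, Masuoka's $p^n$ theorem says that a
semisimple Hopf algebra of dimension $p^n$ is built from the trivial one by successive extensions
by the group of order $p$. We prove a version without semisimplicity: every Hopf algebra of
dimension $p^n$ is built in this way from the sub-Hopf algebra generated by its principal block.

We use this to determine, for every odd prime $p$, the nonsemisimple Hopf algebras of dimension $p^4$
whose principal block is pointed. We then classify all nonsemisimple Hopf algebras of dimension
$81$. Up to duality, each is pointed, or a lifting of a quantum line, or one of M\"uller's finite quantum
subgroups of $SL_q(2)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic zero. Hopf algebras over $\Bbbk$ of
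dimension $p$ and $p^2$, for $p$ prime, are known by the work of Zhu \cite{Z}, Masuoka \cite{Ma1} and Ng
\cite{Ng}. Dimension $pq$ was recently settled by Zhen, Liu and Yu \cite{ZLY}, and the results for $p$ and
$pq$ have been extended to finite tensor categories \cite{EGNO2, EN}.

Less is known for higher powers of a prime. Garc\'ia \cite{GG} conjectured that a Hopf algebra of
dimension $p^3$ is semisimple, pointed or copointed, and Beattie and Garc\'ia \cite{BG} proved this for
dimension $27$. For dimension $p^4$, the case $p=2$ was completed by Garc\'ia and Vay \cite{GV}. When $p$ is
odd, the pointed Hopf algebras of dimension $p^4$ are known \cite{AS2, BDR}, but the trichotomy fails.
M\"uller \cite{Mu} found infinitely many quotients of $\cO_q(SL_2)$ of this dimension which are not
semisimple, pointed or copointed. To our knowledge the nonsemisimple Hopf algebras of dimension $p^4$
have not been determined for any odd $p$.

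In the semisimple case, the basic tool for dimension $p^n$ is Masuoka's theorem \cite{Ma1} that there is
a nontrivial central grouplike element. This is false for the Taft algebras, so the induction it provides
has not been available without semisimplicity. Our first main result, Theorem \ref{thm:pn}, supplies a
replacement for all $p$ and $n$. If $\dim H=p^n$ and a proper sub-Hopf algebra $L$ contains the principal
block of $H$, that is, the link-indecomposable component of $1$, then $H^*$ has a nontrivial central
grouplike element which is trivial on $L$. The case $L=\Bbbk$ is Masuoka's theorem. The closest
nonsemisimple results that we know are Montgomery's decomposition of a pointed Hopf algebra over its
principal block \cite{Mo}, and Li's partial extension of it to Hopf algebras whose coradical is a
sub-Hopf algebra \cite{Li}. We assume nothing about the coradical.

In the last section we turn to dimension $p^4$ with $p$ odd. Theorem \ref{thm:p4} describes the
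nonsemisimple Hopf algebras of this dimension whose principal block is pointed. In the final subsection
we show that for $p=3$ this hypothesis always holds for $H$ or for $H^*$. This gives our second main
result, Theorem \ref{thm:81}, the classification of the nonsemisimple Hopf algebras of dimension $81$.
We have not been able to remove the hypothesis for $p\ge5$, so for those primes the classification
remains incomplete.

\section{Preliminaries}

\subsection{Conventions}\label{subsec:conv}
Hopf algebras, modules and comodules are finite dimensional over $\Bbbk$, except for $\cO(SL_2)$ and
$\cO_q(SL_2)$. We write $S$ for the antipode, $G(H)$ for the group of grouplikes and $C_n$ for the cyclic
group of order $n$. We call $H$ \emph{copointed} if $H^*$ is pointed. We use freely the Nichols--Zoeller
theorem, Radford's formula for $S^4$, and the fact that $H$ is semisimple if and only if it is cosemisimple,
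if and only if $S^2=\id$ \cite{LR}. Our general reference is \cite{EGNO}.

Comodules are right comodules, and $\Gr(H)$ is their Grothendieck ring. For $g\in G(H)$, $\Bbbk_g$ is the
corresponding $1$-dimensional comodule, $gX=\Bbbk_g\ot X$ and $Xg=X\ot\Bbbk_g$. A \emph{factor} means a
composition factor, and $[M:X]$ is the multiplicity of $X$ in $M$. Duals are taken so that
\[
\Hom(U\ot V,W)\cong\Hom(U,W\ot V^*),\qquad \Hom(V^*\ot U,W)\cong\Hom(U,V\ot W).
\]
The projective cover of a simple comodule $X$ is $P(X)$, and we put $P=P(\Bbbk)$. We recall some standard
facts; see \cite[Chapter 6]{EGNO} for the first two.

\begin{enumerate}
\item[(F1)] Projective and injective comodules coincide, and the tensor product of a projective
comodule with any comodule is projective. In particular $P(X)$ is a summand of $P\ot X$ and of $X\ot P$.
Also $H\cong\bigoplus_X P(X)^{\dim X}$, so
\begin{equation}\label{eq:dim}
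\dim H=\sum_{X\text{ simple}}\dim X\,\dim P(X).
\end{equation}
\item[(F2)] The socle of $P(X)$ is simple, and is obtained from $X$ by taking double duals and
multiplying by a grouplike. Hence $\dim P(X)\ge2\dim X$ unless $X$ is projective. If $\Bbbk_d=\soc P$, then
$[P(X):\Bbbk_d]=\dim\Hom(P(X),P)=[P:X]$.
\item[(F3)] If $X$ is simple and $gX\cong X$ or $Xg\cong X$, then the order of $g$ divides $\dim X$.
Indeed, a suitable multiple of the isomorphism makes $X$ a Hopf module over $\Bbbk\langle g\rangle$, which is
free.
\item[(F4)] $X\ot X^*$ is the algebra $\End_\Bbbk(X)$, and it is an $H$-comodule algebra. Its elements
of degree $g$, meaning those with coaction $u\mapsto u\ot g$, are the comodule maps $gX\to X$. If $X$ is
simple, the nonzero ones are invertible.
\end{enumerate}

The \emph{principal block} of $H$ is the indecomposable direct summand of the coalgebra $H$ which
contains $1$. Since $P(\Bbbk_g)=gP$, it is pointed exactly when all factors of $P$ have dimension $1$.

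\subsection{Skew-primitive elements}
If $\Ext^1(\Bbbk_h,\Bbbk_{h'})\ne0$ for some grouplikes $h,h'$, then $H$ has a nontrivial skew-primitive
element $x$. As in \cite{AS1}, it can be chosen so that
\begin{equation}\label{eq:x}
\Delta(x)=x\ot g+1\ot x,\qquad gx=qxg,
\end{equation}
with $g\in G(H)$ and $q$ a root of unity of order $m>1$. The span $E$ of $1,x,\dots,x^{m-1}$ is then a
uniserial comodule with socle $\Bbbk$ and factors $\Bbbk,\Bbbk_g,\dots,\Bbbk_{g^{m-1}}$.

\begin{lemma}\label{lem:y}
Let $x$ be as in \eqref{eq:x} and let $X$ be a simple comodule. Suppose that $X\ot X^*$ contains an element
$y$ with coaction $y\mapsto y\ot g+1\ot x$. For each $h\in G(H)$ with $hX\cong X$, let $u_h\in X\ot X^*$ be a
nonzero element of degree $h$. Then the elements $y^ju_h$, $0\le j<m$, form a basis of a subcomodule
isomorphic to $\bigoplus_h Eh$.
\end{lemma}

\begin{proof}
By the quantum binomial formula, $x^j\mapsto y^j$ is a comodule map $E\to X\ot X^*$. Multiplying by the
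$u_h$ gives a comodule map $\bigoplus_hEh\to X\ot X^*$. It is injective on the socle, hence injective.
\end{proof}

\section{The principal block and central grouplike elements}

In this section $p$ is any prime, and $\zeta_N$ denotes a primitive $N$-th root of unity.

\subsection{Some arithmetic restrictions}
The first results come from letting a Galois group act on the eigenvalues of a cyclic rotation of a tensor
power. In the semisimple case, rotations were used in this way by Kashina, Sommerh\"auser and Zhu
\cite{KSZ} and by Ng and Schauenburg \cite{NS}. See \cite{GLL} for a recent use without semisimplicity.

\begin{lemma}\label{lem:galois}
Let $F\subseteq\Bbbk$ be a finitely generated field and let $\ell$ be a prime. There is an integer $c$ with the
following property for all $b\ge c$. If all eigenvalues of an $r\times r$ matrix over $F$ are roots of unity
of order divisible by $\ell^b$, then $\ell^{b-c}$ divides $r$.
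\end{lemma}

\begin{proof}
The degree of each irreducible factor of the characteristic polynomial is divisible by
\[
[F(\zeta_{\ell^b}):F]=\ell^{b-1}(\ell-1)/[F\cap\Q(\zeta_{\ell^b}):\Q].
\]
The denominator divides the degree of the number field $F\cap\overline\Q$.
\end{proof}

\begin{lemma}\label{lem:order}
If $\dim H$ is a power of $p$, then so is the order of $S^2$.
\end{lemma}

\begin{proof}
Let $n=\dim H$. By Radford's formula $S^{4n}=\id$, so we may assume that $p$ is odd. Put $\sigma=S^{2n}$ and
$t=\Tr\sigma$. As $\sigma^2=\id$, the integer $t$ is odd.

Let $M=2^b$ and let $V$ be the space of invariants of the left $H$-module $H^{\ot M}$. An element $\tau$ of
a tensor product of two modules is invariant if and only if $(1\ot h)\tau=(S(h)\ot1)\tau$ for all $h$. It follows
that $V$ is stable under
\[
\rho(x_1\ot\cdots\ot x_M)=x_2\ot\cdots\ot x_M\ot S^{-2}(x_1).
\]
We have $\rho^{nM}=\sigma^{\ot M}$. So on the $(-1)$-eigenspace $V_-$ of $\sigma^{\ot M}$ in $V$, the
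eigenvalues of $\rho$ are roots of unity of order divisible by $2^b$. Lemma \ref{lem:galois}, applied to a field of
definition of $H$, shows that $2^{b-c}$ divides $\dim V_-$, with $c$ independent of $b$.

Let $\Lambda\ne0$ be a left integral and write $\sigma(\Lambda)=\eta\Lambda$, where $\eta=\pm1$. The module
$H^{\ot M}$ is free on $1\ot H^{\ot(M-1)}$, so $w\mapsto\Lambda\cdot(1\ot w)$ is a bijection
$H^{\ot(M-1)}\to V$. Hence
\[
2\dim V_-=n^{M-1}-\eta\,t^{M-1}.
\]
Multiply by $nt$ and use $n^M\equiv t^M\equiv1 \pmod{2^b}$. This gives $t\equiv\eta n\pmod{2^{b-c}}$ for all
large $b$. Thus $t=\pm n$, so $\sigma=\pm\id$, and $\sigma(1)=1$ fixes the sign.
\end{proof}

Suppose now that $H$ is \emph{pivotal}, that is, $S^2$ is conjugation by some $\kappa\in G(H)$. The Drinfeld
double $D=D(H)$ is then pivotal with the same $\kappa$. Let $R$ be its $R$-matrix, $Q=R_{21}R$, and $c$ the
braiding of $D$-modules. The partial trace of $f\in\End_D(Y\ot X)$ over $X$ is
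$(\id\ot\Tr_X)((1\ot\kappa)f)$. The partial trace of $c_{X,X}$ is the action of the central element
$\theta=\kappa u^{-1}$, where $u$ is the Drinfeld element, and $\Delta(\theta)=Q(\theta\ot\theta)$.
On a simple module $X$, the element $\theta$ acts by a scalar $\theta_X$. This scalar is a root of unity,
since a power of $u$ is unipotent \cite{EG}. For any module $X$, the automorphism
$\rho_m=c_{X,X^{\ot(m-1)}}$ of $X^{\ot m}$ satisfies
\begin{equation}\label{eq:twist}
\rho_m^m\circ\theta^{\ot m}=\theta|_{X^{\ot m}}.
\end{equation}

For semisimple $H$, the cyclotomicity in the next statement is well known; see \cite{ENO}.

\begin{prop}\label{prop:cyc}
Let $H$ be pivotal of dimension a power of $p$. There is a power $N$ of $p$ such that every ring
homomorphism $\varphi$ from the Grothendieck ring $\mathcal G$ of $D(H)$-modules to $\overline\Q$ takes
values in $\Q(\zeta_N)$.
\end{prop}

\begin{proof}
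We first show that the order of $\theta_Y$ is a power of $p$ for each simple module $Y$. Let $\ell$ be a
prime dividing this order and let $M=\ell^b$. By \eqref{eq:twist}, the $M$-th power of the automorphism
$\rho_M\circ(\theta\ot\id)$ of $D^{\ot M}$ is the action of $\theta$. So this automorphism acts on
$\Hom_D(D^{\ot M},Y)$ with eigenvalues of order divisible by $\ell^b$. That space has dimension
$(\dim D)^{M-1}\dim Y$. For large $b$, Lemma \ref{lem:galois} forces $\ell=p$. Thus there is a power $N$ of
$p$ such that $\theta^N$ is unipotent. Then $Q^N=\Delta(\theta^N)(\theta^{-N}\ot\theta^{-N})$ is unipotent too.

Define $\Phi:\mathcal G\ot\Bbbk\to D$ by $\Phi([X])=(\id\ot\Tr_X)((1\ot\kappa)Q)$. This map is injective because
$D$ is factorizable. Fix a simple module $X$ and put
\[
y_m=\sum_\lambda\lambda\,[X^{\ot m}_\lambda],
\]
where $X^{\ot m}_\lambda$ is the generalized $\lambda$-eigenspace of $\rho_m$. We claim that
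\begin{equation}\label{eq:cable}
\Phi(y_m)=\theta_X^{m-1}\,(\id\ot\Tr_X)((1\ot\kappa)Q^m).
\end{equation}
Let $Y$ be any module and let $Q_m$ be the action of $Q$ on $Y\ot X^{\ot m}$. The left side of
\eqref{eq:cable} acts on $Y$ as the partial trace of $Q_m\rho_m$ over $X^{\ot m}$. Let $s_i$ be the braiding
of the $i$-th and $(i+1)$-st copies of $X$, so that $\rho_i=s_{i-1}\cdots s_1$. The braid relations give
$Q_m=Q_{m-1}\,\rho_mQ_1\rho_m^{-1}$, and therefore
\[
Q_m\rho_m=Q_{m-1}\,s_{m-1}\,\rho_{m-1}Q_1 .
\]
The partial trace over the last copy of $X$ is $\theta_XQ_{m-1}\rho_{m-1}Q_1$. Repeating this step proves
\eqref{eq:cable}.

For $m\equiv1\pmod N$, the right side of \eqref{eq:cable} is a polynomial in $m$. By interpolation and the
injectivity of $\Phi$, we get $y_m=y(m)$ for these $m$, where $y$ is a polynomial with coefficients in
$\mathcal G\ot\overline\Q$.

Let $\ell\equiv1\pmod N$ be a prime and let $\mathfrak l$ be a prime of $\overline\Q$ above it. If $Y$ is a
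factor of $X^{\ot\ell}_\lambda$, then $\lambda^\ell=\theta_Y/\theta_X$ by \eqref{eq:twist}. In particular
$\lambda^{\ell-1}$ is an $\ell$-th root of unity, so $\lambda\equiv\theta_Y/\theta_X \pmod{\mathfrak l}$. Hence
$y_\ell\equiv T([X]^\ell)$, where $T$ is the linear map with $T[Y]=(\theta_Y/\theta_X)[Y]$ for simple $Y$. For
large $\ell$ we also have $y_\ell\equiv y(0)$. So with $\beta=\varphi(T^{-1}y(0))$,
\[
\varphi([X])^\ell\equiv\beta\pmod{\mathfrak l}\qquad\text{for all large primes }\ell\equiv1\pmod N.
\]
Let $F$ be a Galois number field containing $\varphi([X])$, $\beta$ and $\zeta_N$. By Chebotarev's theorem,
each $\gamma\in\operatorname{Gal}(F/\Q(\zeta_N))$ is the Frobenius element of infinitely many such
$\mathfrak l$. Therefore $\gamma(\varphi([X]))=\beta$ for every $\gamma$, and so $\varphi([X])\in\Q(\zeta_N)$.
\end{proof}

The next proposition will be used in Subsection \ref{subsec:81}. The proof of $(i)$ follows Hanaki's
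argument for association schemes \cite{Ha}. It rests on the regular character, which is also exploited in
\cite{LR, ZLY, GLL}. Part $(ii)$ extends \cite[Cor.~1.5]{ChNg} to all projective comodules.

\begin{prop}\label{prop:local}
Let $\dim H$ be a power of $p$.
\begin{enumerate}
\item[$(i)$] The ring $\Gr(H)\ot\Z_p$ is local, with residue field $\mathbb F_p$.
\item[$(ii)$] If $H$ is not semisimple, then $p$ divides the dimension of every projective comodule.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ Let $n=\dim H$. Extending scalars, we may assume that $\Z_p\subseteq\Bbbk$. Taking characters embeds
$\Gr(H)\ot\Z_p$ in $H$. The character $\psi\in H^*$ of the regular $H$-module satisfies $\psi^2=n\psi$, so its
trace on any $H^*$-module lies in $n\Z$. In other words $\psi(\Gr(H))\subseteq n\Z$. For an idempotent
$f\in\Gr(H)\ot\Z_p$, the integer $\dim fH=\psi(f)$ is thus divisible by $n$, and so $f$ is $0$ or $1$. A finite
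$\Z_p$-algebra with no other idempotents is local. The dimension map identifies the residue field.

$(ii)$ First let $U$ be an indecomposable projective with $U\cong U^{**}$. View an isomorphism $U\to U^{**}$ as
a linear automorphism $\phi$ of $U$. If $S^{2N}=\id$, then $\phi^N$ is a comodule automorphism and has a single
eigenvalue. By Lemma \ref{lem:order} we may rescale $\phi$ so that its eigenvalues are roots of unity of
$p$-power order. Their sum is $0$, since otherwise $\Bbbk$ would be a summand of $U\ot U^*$. Hence $p$ divides
$\dim U$.

Now suppose that some projective has dimension prime to $p$. Its class is a unit by $(i)$, so the classes
$[P(X)]$ span $\Gr(H)\ot\Z_p$ and therefore form a basis. The coefficients of $1$ in this basis are constant on
the orbits of the double dual. The nontrivial orbits have length divisible by $p$, and the fixed points have
dimension divisible by $p$. Taking dimensions gives $1\equiv0\pmod p$, which is absurd.
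\end{proof}

\subsection{The $p^n$ theorem}
Masuoka's proof uses the class equation of Kac and Zhu \cite{Z}, which needs a semisimple character ring.
Although $\Gr(H)\ot\Q$ is usually not semisimple, we will find a class equation in its ring of double cosets
with respect to $L$. The final estimate of Galois conjugates is of the kind used in \cite[Section 8]{ENO} and
\cite[Section 4]{EGNO2}.

\begin{theorem}\label{thm:pn}
Let $H$ be a Hopf algebra whose dimension is a power of $p$, and let $L\ne H$ be a sub-Hopf algebra containing the
principal block of $H$. Then $H^*$ has a central grouplike element $\omega\neq\varepsilon$ with
$\omega|_L=\varepsilon$.
\end{theorem}

\begin{proof}
The smash product $H\rtimes\Bbbk\langle S^2\rangle$ is pivotal, and its dimension is a power of $p$ by Lemma
\ref{lem:order}. Its principal block is that of $H$, and so lies in $L\rtimes\Bbbk\langle S^2\rangle$. An
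element $\omega$ for this pair restricts to one for $L\subset H$. So we may assume that $H$ is pivotal.

\smallskip
\emph{Step 1. Double cosets.}
By hypothesis $P$ is an $L$-comodule. If $X$ is a simple $L$-comodule, its projective cover and its
injective hull over $H$ are summands of $P\ot X$ and $P^*\ot X$, so they are $L$-comodules. Hence $L$ is a
direct summand of the coalgebra $H$.

For simple $H$-comodules, write $X\sim Y$ if $Y$ is a factor of $U\ot X\ot U'$ for some $L$-comodules $U,U'$.
This relation is reflexive and transitive. If $Y$ is a factor of $U\ot X$, then
$\Hom(U^*\ot P(Y),X)\ne0$, so $X$ is a factor of $U^*\ot P\ot Y$. The same holds on the other side, so $\sim$ is
an equivalence relation. By (F1) its classes are unions of blocks. They give a decomposition
$H=\bigoplus_{i\in I}B_i$ into subcoalgebras, with $B_0=L$.

Duality permutes the classes, and we write $i^*$ for the image of $i$. Suppose that $X,Y$ are simple and
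$X\ot Y$ has a factor in class $0$. Then it has a nonzero direct summand $U$ which is an $L$-comodule. The
resulting maps $X^*\ot U\to Y$ and $X\to U\ot Y^*$ show that
\begin{equation}\label{eq:star}
Y\sim X^*\quad\text{and}\quad X\sim Y^*.
\end{equation}
Taking $Y=X^*$, we see that $i^{**}=i$.

In $\Gr(H)\ot\Q$ put
\[
b_i=\frac{[B_i]}{\dim B_i},\qquad e=b_0,\qquad v_i=\frac{\dim B_i}{\dim L},\qquad
\iota=\sum_iv_i=\frac{\dim H}{\dim L}.
\]
Since $S(B_i)=B_{i^*}$, we have $v_{i^*}=v_i$. Every comodule $U$ satisfies $[U][H]=[H][U]=(\dim U)[H]$. If $U$ is
an $L$-comodule, multiplication by $[U]$ preserves the span of each class, and so $[U]b_i=b_i[U]=(\dim U)b_i$.
In particular $e$ is an idempotent and $eb_ie=b_i$. On the span of class $i$, the map $a\mapsto eae$ is an
idempotent matrix with strictly positive entries. By Perron's theorem it has rank one. Therefore
\begin{equation}\label{eq:eXe}
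e[X]e=(\dim X)\,b_i\qquad\text{for $X$ in class $i$.}
\end{equation}

\smallskip
\emph{Step 2. The class equation.}
By \eqref{eq:eXe}, the algebra $\cH=e(\Gr(H)\ot\mathbb C)e$ has basis $(b_i)$ and unit $e$, and
\begin{equation}\label{eq:c}
b_ib_j=\sum_kc_{ij}^kb_k,\qquad c_{ij}^k\in\Q_{\ge0},\qquad\sum_kc_{ij}^k=1.
\end{equation}
Let $z:\cH\to\mathbb C$ be the coefficient of $b_0$. By \eqref{eq:star}, $z(b_ib_j)=0$ unless $j=i^*$. Applying
$z$ to the identity $b_i\sum_jv_jb_j=\sum_jv_jb_j$ gives $z(b_ib_{i^*})=1/v_i$. Duality induces an antilinear
anti-involution of $\cH$ with $b_i\mapsto b_{i^*}$, and $z$ is a faithful positive trace for it. So $\cH$ is a
finite dimensional $C^*$-algebra, and $(b_i)$, $(v_ib_{i^*})$ are dual bases for $z$.

For an irreducible character $\chi$ of $\cH$, let $s_\chi$ be its Schur element, so that
$z=\sum_\chi\chi/s_\chi$. By \cite[Chapter 7]{GP}, in the representation with character $\chi$ the elements
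\begin{equation}\label{eq:schur}
\sum_iv_i\chi(b_i)\,b_{i^*}\quad\text{and}\quad\sum_iv_i\,b_ib_{i^*}
\qquad\text{act by}\qquad s_\chi\quad\text{and}\quad\chi(e)s_\chi
\end{equation}
respectively. The character $\dim$ has Schur element $\iota$. Evaluating $z$ at $e$, we obtain
\begin{equation}\label{eq:class}
1=\frac1\iota+\sum_{\chi\ne\dim}\frac{\chi(e)}{s_\chi}.
\end{equation}
By \eqref{eq:c}, the positive element $b_ib_{i^*}$ acts on $\cH$ by a stochastic matrix, so its eigenvalues lie in
$[0,1]$. Hence
\begin{equation}\label{eq:bound}
0<\chi(e)s_\chi\le\iota .
\end{equation}

\smallskip
\emph{Step 3. Each $s_\chi$ is integral over $\Z[1/p]$.}
Since $\dim L$ is a power of $p$, the ring $\cH'=e(\Gr(H)\ot\Z[1/p])e$ is a finitely generated $\Z[1/p]$-module.
By (F1) and \eqref{eq:eXe},
\[
\sum_iv_i\,b_i\ot b_{i^*}=\frac1{\dim L}\sum_{X\text{ simple}}e[P(X)]e\ot e[X^*]e .
\]
So the first element in \eqref{eq:schur} is a combination of elements of $\cH'$ with coefficients integral over
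$\Z[1/p]$. Its eigenvalue $s_\chi$ is therefore integral over $\Z[1/p]$.

\smallskip
\emph{Step 4. Each $s_\chi$ lies in $\Q(\zeta_N)$, with $N$ as in Proposition \ref{prop:cyc}.}
Consider the Yetter--Drinfeld module $W=H\ot L$, where $H$ acts by left multiplication on the first factor
and coacts by
\[
h\ot l\longmapsto (h_2\ot l_1)\ot h_3\,l_2\,S^{-1}(h_1).
\]
The class $[W]\in\Gr(H)$ is central, and it is the image of the class of a $D(H)$-module. By Proposition
\ref{prop:cyc} it is annihilated by a polynomial whose roots lie in $\Q(\zeta_N)$. The same then holds for
$e[W]e$ in $\cH$.

Take a composition series of the bicomodule $H$ which refines the decomposition $\bigoplus B_i$. Each
subquotient coming from $B_i$ is associated with a pair $X,Y$ of simple comodules in class $i$, and has
dimension $\dim X\dim Y$. It contributes to $W$ a subquotient $Y\ot L\ot{}^*X$, where $({}^*X)^*=X$.
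Since $[L]=(\dim L)e$, formula \eqref{eq:eXe} gives
\[
e[W]e=(\dim L)\sum_i(\dim B_i)\,b_ib_{i^*}=(\dim L)^2\sum_iv_i\,b_ib_{i^*}.
\]
Now \eqref{eq:schur} shows that $s_\chi\in\Q(\zeta_N)$.

\smallskip
\emph{Step 5. Conclusion.}
Because $N$ is a power of $p$, the $p$-adic valuation has a unique extension $\nu$ to $\Q(\zeta_N)$. We have
$\nu(\iota)>0$, so by \eqref{eq:class} there is $\chi\ne\dim$ with $\nu(s_\chi)\ge\nu(\iota)$. Together with Step
3, this shows that $s_\chi/\iota$ is an algebraic integer. As $\cH$ and $z$ are defined over $\Q$, the Galois
conjugates of $s_\chi$ are again Schur elements. By \eqref{eq:bound}, all conjugates of $s_\chi/\iota$ lie in
$(0,1]$. Hence $s_\chi=\iota$.

Equality in \eqref{eq:bound} forces $\chi(e)=1$ and $|\chi(b_i)|=1$ for all $i$. By \eqref{eq:c} and convexity,
$\chi(b_k)=\chi(b_i)\chi(b_j)$ whenever $c_{ij}^k\ne0$. Define $\omega\in H^*$ by
$\omega|_{B_i}=\chi(b_i)\,\varepsilon$. It is central in $H^*=\prod_iB_i^*$. The multiplication $B_i\ot B_j\to H$ is a
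comodule map, so its image lies in the sum of the $B_k$ with $c_{ij}^k\ne0$. Thus $\omega$ is an algebra map.
Finally $\omega|_L=\varepsilon$, and $\omega\ne\varepsilon$ since $\chi\ne\dim$.
\end{proof}

We call $H$ a \emph{cocentral $C_p$-extension} of a sub-Hopf algebra $K$ if $H$ is strongly graded by $C_p$,
the homogeneous components are subcoalgebras, and the neutral one is $K$. All components then have dimension
$\dim K$.

\begin{cor}\label{cor:chain}
Let $\dim H$ be a power of $p$, and let $L$ be a sub-Hopf algebra containing the principal block.
\begin{enumerate}
\item[$(i)$] There is a chain $L=K_0\subset K_1\subset\dots\subset K_r=H$ of sub-Hopf algebras, each a
cocentral $C_p$-extension of the preceding one.
\item[$(ii)$] If the coradical of $L^*$ is a sub-Hopf algebra, then so is the coradical of $H^*$.
\end{enumerate}
\end{cor}

\begin{proof}
$(i)$ If $L\ne H$, take $\omega$ as in Theorem \ref{thm:pn} and replace it by a power of order $p$. The eigenspaces
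of $h\mapsto h_1\omega(h_2)$ make $H$ a cocentral $C_p$-extension of a sub-Hopf algebra $K\supseteq L$. Since $K$
has the same principal block as $H$, induction applies.

$(ii)$ The coradical of $H^*$ is a sub-Hopf algebra exactly when tensor products of semisimple $H$-modules are
semisimple. By the theorems of Clifford and Maschke for strongly graded algebras, a $K_{i+1}$-module is
semisimple if and only if its restriction to $K_i$ is.
\end{proof}

\section{Hopf algebras of dimension $p^4$}

From now on $p$ is odd.

\subsection{Known results}
A nonsemisimple Hopf algebra of dimension $p^2$ is a Taft algebra \cite{Ng}, and so is copointed. The
nonsemisimple pointed Hopf algebras of dimension $p^3$ are listed in \cite{AS1}. They are all copointed except
for two types, in which $q$ is a primitive $p$-th root of unity.
\begin{itemize}
\item The Frobenius--Lusztig kernel $\uq$. Its group of grouplikes is $C_p$, and it has exactly one simple
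module of each dimension $1,\dots,p$.
\item The Hopf algebra $\rr$, generated by a grouplike $g$ of order $p^2$ and an element $x$ satisfying
\eqref{eq:x} and $x^p=1-g^p$. Its simple modules have dimension $1$ or $p$.
\end{itemize}

\begin{theorem}\cite{BG}\label{thm:27}
Every nonsemisimple Hopf algebra of dimension $27$ is pointed or copointed. \qed
\end{theorem}

The next result of Natale builds on a theorem of \c Stefan \cite{St}.

\begin{prop}\cite[Prop.~1.3]{Na}\label{prop:natale}
If a nonsemisimple Hopf algebra $H$ is generated by an $S$-stable simple subcoalgebra of dimension $4$, then
there is a central exact sequence $\Bbbk^\Gamma\hookrightarrow H\twoheadrightarrow A$ with $\Gamma$ a finite
group and $A^*$ pointed. \qed
\end{prop}

We also recall M\"uller's examples \cite{Mu}; see also \cite{AG}. The quantized coordinate algebra $\cO_q(SL_2)$
contains $\cO(SL_2)$ as a central sub-Hopf algebra, with quotient $\uq^*$. For a finite subgroup
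$\Gamma\subset SL_2(\Bbbk)$, let $\cO_q(\Gamma)$ be the quotient of $\cO_q(SL_2)$ by the ideal generated by the
functions in $\cO(SL_2)$ which vanish on $\Gamma$. It is a Hopf algebra of dimension $p^3|\Gamma|$. If $\Gamma$ is not
diagonal, it is neither pointed nor copointed. The subgroups $\Gamma$ of order $p$ give infinitely many
isomorphism classes.

\subsection{Hopf algebras with pointed principal block}

\begin{theorem}\label{thm:p4}
Let $H$ be a nonsemisimple Hopf algebra of dimension $p^4$ whose principal block is pointed. Then one of the
following holds.
\begin{enumerate}
\item[$(i)$] $H$ is pointed.
\item[$(ii)$] The coradical of $H^*$ is a sub-Hopf algebra.
\item[$(iii)$] $H^*\cong\cO_q(\Gamma)$, where $q$ and $\Gamma\subset SL_2(\Bbbk)$ both have order $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ be the largest pointed subcoalgebra of $H$. It is a sub-Hopf algebra containing $G=G(H)$ and the
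principal block, so it is not semisimple. Assume that $L\ne H$. If $L$ is copointed, then $(ii)$ holds by Corollary
\ref{cor:chain}$(ii)$. Otherwise $L$ is $\rr$ or $\uq$, and by Corollary \ref{cor:chain}$(i)$, $H$ is a cocentral
$C_p$-extension of $L$. Let $\omega\in H^*$ be a central grouplike of order $p$ defining the grading.

\smallskip
We first exclude $L\cong\rr$. In this case $G=\langle g\rangle\cong C_{p^2}$ and $\dim P=p$. Let $X$ be a
simple comodule of nontrivial degree. Then $\dim X>1$. The comodule $P\ot X$ has $p$ factors, all in the orbit
$GX$. It is a sum of comodules $P(hX)=hP(X)$, so the length $\lambda$ of $P(X)$ is $1$ or $p$. The largest
subcomodule of $H$ with all factors in $GX$ has dimension $|GX|\,\lambda\,(\dim X)^2$. It is stable under left
multiplication by $L$, hence free over $L$, and it lies in one homogeneous component. Therefore
\[
|GX|\,\lambda\,(\dim X)^2=p^3 .
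\]
So $\dim X=p$. By (F3), $gX\not\cong X$, which leaves $|GX|=p$ and $\lambda=1$. That is, $X$ is projective and its
stabilizer is $\langle g^p\rangle$.

The comodule $X\ot X^*$ is injective, so its unit map extends to the span of $1$ and $x$. This gives an element $y$
as in Lemma \ref{lem:y}. Let $u\in X\ot X^*$ be a nonzero element of degree $g^p$. By that lemma, the $p^2$ elements $y^ju^i$,
$0\le i,j<p$, form a basis of $X\ot X^*$. Since $g^p$ is central in $\rr$, the element $uy-yu$ has degree
$g^{p+1}$. It vanishes by (F4), because $g^{p+1}$ does not stabilize $X$. So $\End_\Bbbk(X)$ is commutative, a
contradiction.

\smallskip
Thus $L\cong\uq$. Its $2$-dimensional simple module is unique, so it is stable under $C_p$. By Clifford theory it
has exactly $p$ extensions to $H$, and these are permuted freely by tensoring with the powers of $\omega$. Duality also
permutes them, and it inverts $\omega$. As $p$ is odd, one extension $V$ is self-dual.

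A nondegenerate $H$-invariant bilinear form on $V$ is $L$-invariant, so it is a multiple of the standard form.
Now $\cO_q(SL_2)$ is the universal Hopf algebra coacting on $V$ and preserving this form \cite{Bi}. We obtain a Hopf
algebra map $\phi:\cO_q(SL_2)\to H^*$ whose composite with the restriction $H^*\to L^*$ is the standard surjection. Its
image has dimension $p^3$ or $p^4$. In the first case the image is isomorphic to $L^*$ and does not contain
$\omega$. Then $H^*\cong L^*\ot\Bbbk\langle\omega\rangle$ and $H$ is pointed, contrary to $L\ne H$.

So $\phi$ is onto. The image of $\cO(SL_2)$ is a central sub-Hopf algebra $\Bbbk^\Gamma$, for some finite
$\Gamma\subset SL_2(\Bbbk)$. The Hopf algebra $H^*/(\Bbbk^\Gamma)^+H^*$ is a quotient of $\uq^*$ and maps onto $L^*$,
so it has dimension $p^3$. Hence $|\Gamma|=p$. The map $\phi$ factors through $\cO_q(\Gamma)$, and comparing
dimensions gives $(iii)$.
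\end{proof}

\subsection{Hopf algebras of dimension $81$}\label{subsec:81}

As in \cite{BG}, we separate the cases according to whether there is a simple subcoalgebra of dimension $4$.
The counting is done with projective covers, in the manner of \cite{ChNg}.

\begin{prop}\label{prop:81}
Let $H$ be a Hopf algebra of dimension $81$ with $G(H)\ne1$. If the principal block of $H$ is not pointed, then
the principal block of $H^*$ is pointed.
\end{prop}

\begin{proof}
Put $G=G(H)$. Call a simple comodule \emph{large} if its dimension exceeds $1$. By hypothesis $P$ has a large
factor, so $H$ is not semisimple. By Proposition \ref{prop:local}$(ii)$, all projective comodules have dimension
divisible by $3$. The top and the socle of $P$ have dimension $1$, so $\dim P\ge6$. The $1$-dimensional comodules
contribute $|G|\dim P$ to \eqref{eq:dim}, and hence $|G|\le9$.

Let $\cX$ be the set of large simple comodules which are factors of $gP$ for some $g\in G$. This set is stable
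under duality and under multiplication by $G$ on either side. If $X\in\cX$, then by (F2) $P(X)$ has a
$1$-dimensional factor, and
\begin{equation}\label{eq:PX}
\dim P(X)>2\dim X.
\end{equation}

\smallskip
\emph{Step 1. $|G|=3$.}
Suppose that $|G|=9$. Then $\dim P=6$, and the large simples contribute $27$ to \eqref{eq:dim}. Let $X\in\cX$, so
that $\dim X\le4$. If $\dim X\ne3$, the orbit $GX$ has $9$ elements by (F3) and contributes more than $27$. If
$\dim X=3$, then $\dim P(X)\ge9$, so $X$ is fixed by $G$. But then all nine $\Bbbk_g$ occur in $P(X)$, and $X$
contributes at least $3\cdot15$. This is impossible.

So $G=\langle g\rangle\cong C_3$, and the large simples contribute at most $63$. If $Y$ is large of dimension
prime to $3$, then $Y$ is not projective and $|GY|=3$. Its orbit contributes at least $36$ when $\dim Y=2$, and at
least $108$ otherwise. Thus all large simples have dimension divisible by $3$, except possibly for one orbit
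$\{V,gV,g^2V\}$ in dimension $2$.

\smallskip
\emph{Step 2. If $V$ exists, then the principal block of $H^*$ is pointed.}
By (F3), $Vg\cong g^{\pm1}V$. By Proposition \ref{prop:local}$(i)$, $[V]$ is a unit of $\Gr(H)\ot\mathbb F_3$, and the
unit group of this ring is the direct product of $\{\pm1\}$ and a $3$-group. Conjugation by $[V]$ thus has odd
order and cannot invert $[\Bbbk_g]$. Hence $Vg\cong gV$. If $V^*\cong hV$ with $h\in G$, then $h^2V$ is self-dual, so we
may assume that $V\cong V^*$.

The coefficient coalgebra of $V$ is now stable under $S$ and under conjugation by $g$. Let $K$ be the sub-Hopf
algebra that it generates. As $K$ is not pointed, its dimension is $27$ or $81$.

If $K=H$, take the exact sequence of Proposition \ref{prop:natale}. The central idempotents in $\Bbbk^\Gamma$ show
that $A$ is a direct factor of the algebra $H$. So the pointed coalgebra $A^*$ is a direct summand of $H^*$, and it
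contains the principal block.

Suppose that $\dim K=27$. A semisimple Hopf algebra of this dimension has no simple comodule of dimension $2$
\cite{Ma2}, and neither has $\rr^*$. By Theorem \ref{thm:27}, $K\cong\uq^*$. In particular $g\notin K$, so $K$ and
$g$ generate $H$. Since $g$ normalizes $K$, the Jacobson radical $J$ of $K$ generates a nilpotent ideal of $H$.
Conjugation by $g$ induces a Hopf algebra automorphism of $K/J\cong\Bbbk^{C_3}$ of order dividing $3$, which must be
trivial. So $H/JH$ is commutative, and $H^*$ is pointed.

\smallskip
It remains to reach a contradiction when all large simples have dimension divisible by $3$. Assume this from now
on. By \eqref{eq:PX} and the bound $63$, each $X\in\cX$ has $\dim X=3$ and $\dim P(X)\ge9$. Hence $|\cX|\le2$. It
follows that each $X\in\cX$ is fixed by $G$ on both sides, and also by the double dual, by Lemma \ref{lem:order}. By (F2),
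$\soc P(X)\cong X$, and each $\Bbbk_h$ occurs $c_X:=[P:X]\ge1$ times in $P(X)$. Let $a$ be the number of
$1$-dimensional factors of $P$. Then
\[
\dim P=a+3\sum_{X\in\cX}c_X,
\]
so $a$ is a positive multiple of $3$.

\smallskip
\emph{Step 3. $\cX$ has a single element $X$, and $\dim P\ge9$, $\dim P(X)\ge15$.}

Suppose first that there are no nonsplit extensions between $1$-dimensional comodules. Then the top and the
socle of $M=\rad P/\soc P$ have only large factors. Since $a\ge3$, $M$ has a $1$-dimensional factor, and so
$\rad M\ne0$. The socle of $\rad M$ provides a large factor of $M$ in addition to those in its top. Thus
\begin{equation}\label{eq:ext}
0<\sum_{X\in\cX}\dim\Ext^1(\Bbbk,X)<\sum_{X\in\cX}c_X .
\end{equation}
We always have $\dim P(X)\ge6+3c_X$. If equality holds, then $\rad P(X)/\soc P(X)$ has only $1$-dimensional
factors. It is then semisimple, and $\dim\Ext^1(\Bbbk,X)=c_X$. By \eqref{eq:ext}, equality fails for some $X\in\cX$.
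Also $\dim P\ge9$, by \eqref{eq:ext}. If $|\cX|=2$, the right side of \eqref{eq:dim} is at least $3(9+9+12)>81$. So
$\cX=\{X\}$, $c_X\ge2$, and $\dim P(X)\ge9+3c_X\ge15$.

Suppose next that such an extension exists. Then $H$ contains an element $x$ as in \eqref{eq:x}, for a suitable
generator $g$ of $G$, with $q$ of order $3$. Let $E$ be the span of $1,x,x^2$. A translate of $E$ is a proper subcomodule
of $P$, so $a\ge4$ and therefore $a\ge6$. Thus $\dim P\ge9$. If $|\cX|=2$, then $\dim P\ge12$, and again the right side
of \eqref{eq:dim} exceeds $81$. So $\cX=\{X\}$ and $X\cong X^*$.

We claim that $X\ot X^*$ contains no element $y$ as in Lemma \ref{lem:y}. If it did, then
$X\ot X\cong\bigoplus_{h\in G}Eh$ would have only $1$-dimensional factors. The comodules whose factors are among $X$ and the
$\Bbbk_h$ would be those of a sub-Hopf algebra $H'$. Moreover $[\Bbbk_h]\mapsto1$, $[X]\mapsto-3$ would define a ring
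homomorphism $\varphi:\Gr(H')\to\Z$. The equality $[X][H']=3[H']$ gives $\varphi([H'])=0$. But
$\varphi\equiv\dim\pmod2$ and $\dim H'$ is odd. This proves the claim.

Let $f:E\to X\ot X^*$ be a comodule map. By the claim, the scalar $f(1)$ is $0$. Then $f(x)$ has degree $g$. If it
were nonzero, it would be invertible by (F4), and $y=(1+q)^{-1}f(x^2)f(x)^{-1}$ would contradict the claim. So $f$
factors through the top of $E$, and
\[
\dim\Hom(E\ot X,X)=\dim\Hom(E,X\ot X^*)=1 .
\]
The comodule $E\ot X$ has three factors, all isomorphic to $X$, and we have just shown that its top is simple. So it is a
quotient of $P(X)$. It is a proper quotient, because $P(X)$ has $1$-dimensional factors. Counting the socle, we get
$[P(X):X]\ge4$, and so $\dim P(X)\ge15$.

\smallskip
\emph{Step 4. The contradiction.}
By Step 3 and \eqref{eq:dim},
\[
(\dim P,\dim P(X))\in\{(9,15),\ (12,15),\ (9,18)\}.
\]
In the first case there is exactly one further large simple $Y$, and it is projective of dimension $3$. In the other
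two cases there is none.

For $Z$ simple, the multiplicity of $P(Z)$ as a summand of $P\ot X$ is
\[
\dim\Hom(P\ot X,Z)=[Z\ot X^*:\Bbbk].
\]
This is $0$ when $\dim Z=1$. It is also $0$ when $Z=Y$. Indeed, $Y\ot X^*$ is projective of dimension $9$. It is too small
to have a summand $P(X)$, and it has no summand $hP$, since $\Hom(Y\ot X^*,\Bbbk_h)\cong\Hom(Y,X)=0$. So it is a sum of
copies of $Y$.

Therefore $P\ot X$ is a sum of copies of $P(X)$, and $\dim P(X)$ divides $3\dim P$. This fails for each of the three
pairs.
\end{proof}

\begin{theorem}\label{thm:81}
Let $H$ be a nonsemisimple Hopf algebra of dimension $81$. Then $H$ or $H^*$ is one of the following.
\begin{enumerate}
\item[$(a)$] A pointed Hopf algebra.
\item[$(b)$] A lifting of a quantum line $\Bbbk[x]/(x^3)$ over a noncocommutative semisimple Hopf algebra of dimension $27$.
\item[$(c)$] $\cO_q(\Gamma)$, with $q$ a primitive cube root of unity and $\Gamma\subset SL_2(\Bbbk)$ of order $3$.
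\end{enumerate}
\end{theorem}

\begin{proof}
If $G(H)$ and $G(H^*)$ were both trivial, Radford's formula would give $S^4=\id$. Then $S^2=\id$ by Lemma \ref{lem:order},
and $H$ would be semisimple. So Proposition \ref{prop:81} applies to $H$ or to $H^*$, and one of the two has pointed principal
block. By Theorem \ref{thm:p4}, after dualizing if necessary, either $(c)$ holds or the coradical $H_0$ is a proper
sub-Hopf algebra of $H$.

In the latter case, suppose that $H$ is not pointed. Then $H_0$ is not a group algebra, so $\dim H_0=27$ by \cite{Z, Ma1}.
The graded Hopf algebra associated with the coradical filtration is a bosonization $B\#H_0$, where $B$ is a connected,
coradically graded, braided Hopf algebra of dimension $3$. The top component of $B$ has dimension $1$, so $B$ has
components of dimension $1$ in degrees $0,1,2$. The component of degree $1$ generates a quantum line. Its dimension divides
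$3$, so it is all of $B$. This is $(b)$.
\end{proof}

\begin{remark}
The pointed Hopf algebras in $(a)$ are listed in \cite{AS2}, with the liftings of type $A_2$ at a cube root of unity
completed in \cite{BDR}. The possible coradicals in $(b)$ are the duals of the two nonabelian group algebras of order $27$
and Masuoka's four self-dual Hopf algebras \cite{Ma2}. The isomorphism problem for $(c)$ is studied in \cite{Mu, AG}.

For $p\ge5$, Theorem \ref{thm:p4} would give the corresponding description of all nonsemisimple Hopf algebras of dimension
$p^4$, once it is shown that $H$ or $H^*$ always has pointed principal block. Our proof of this for $p=3$ uses the small size of
the terms in \eqref{eq:dim}, and we leave the general case open.
\end{remark}

\end{document}
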